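\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\bf Remark}

\newcommand{\mg}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Graded Steinberg algebras and pointwise products]{Graded Steinberg algebras, skew rings and pointwise products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a graded ample Hausdorff groupoid and an open invariant set of units, Hazrat and Li identified the Steinberg algebra of the restricted groupoid with a partial skew inverse semigroup ring. We give a short proof of their theorem from the definitions. We let the Steinberg algebra act on formal sums by pointwise multiplication of functions. One congruence then shows that the canonical map is injective because it is surjective. The consequence for partial skew group rings is also recovered.
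\end{abstract}

\maketitle

\section{Introduction}

The description of \'etale groupoid $C^*$-algebras as crossed products by inverse semigroups goes back to Paterson \cite{paterson} and to Quigg and Sieben \cite{qs}. Both sides of this description have counterparts in ring theory. On one side are the Steinberg algebras of ample groupoids \cite{cfst,st}. On the other are the partial skew group rings of Dokuchaev and Exel \cite{de} and their analogues for inverse semigroups \cite{ev}.

Let $\mg$ be an ample Hausdorff groupoid graded by a discrete group $G$, let $U\subseteq\mg^{(0)}$ be open and invariant, and let $R$ be a commutative ring with identity. Hazrat and Li \cite[Theorem 2.3]{hl} proved that
\begin{equation}\label{main}
A_R(\mg_U)\cong_{\gr}C_R(U)\rtimes_\pi\mg^{(h)},
\end{equation}
where $\mg_U=r^{-1}(U)$ and $\mg^{(h)}$ consists of the graded compact open bisections of $\mg$. Their proof rests on the universal property of Steinberg algebras (\cite[Theorem 3.10]{cfst}, \cite[Proposition 2.3]{ce}). That property is established by writing functions as combinations of characteristic functions of disjoint bisections and comparing such expressions on a common refinement (see \cite[\S3]{rigby}).

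In this note we prove \eqref{main}, in the same generality, directly from the definitions. The right hand side is a quotient $\LL/\NN$ of an algebra of formal sums, and there is an evident surjection $\Phi:\LL\to A_R(\mg_U)$. The content of the theorem is that $\ker\Phi\subseteq\NN$. We observe that $A_R(\mg_U)$, taken with its \emph{pointwise} product in place of convolution, acts on $\LL$, and that
\[
\Phi(y)\cdot x\equiv\Phi(x)\cdot y\pmod{\NN}\qquad\text{for all }x,y\in\LL.
\]
Given $x\in\ker\Phi$, surjectivity provides a $y$ for which the left hand side is $x$. The right hand side is $0$, so $x\in\NN$.

Section \ref{section2} contains the definitions and the proof (Theorem \ref{thmmain}). In Section \ref{section3} we record the consequence for partial actions of groups.

\emph{Historical notes.} The ungraded case of \eqref{main} with $U=\mg^{(0)}$ is due to Beuter and Gon\c{c}alves \cite[Theorem 5.2]{bg}; as pointed out in \cite{gs}, it is implicit in the arXiv version of \cite{st}. Demeneghi \cite{dem} and Cordeiro and Beuter \cite{cb} extended it to groupoids of germs, Gon\c{c}alves and Steinberg \cite{gs} to sheaves of coefficients (through a disintegration theorem for modules), and Steinberg \cite{sttwist} to twisted algebras. Some of these extensions allow non-Hausdorff groupoids, which are not treated in \cite{hl} or here.

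The map $\Phi$ is the standard one, and it occurs in \cite{hl} as a left inverse. The device behind our congruence is also classical. It is the Koszul relation, and it is an index-free form of the partition of unity argument for the Mayer--Vietoris sequence with compact supports \cite[\S12]{bt}; compare \cite[Appendix B]{bm} for sections of Banach bundles. Local units enter just as in the usual proof that $A\otimes_AM\to M$ is injective for a module $M$ over a ring $A$ with local units (see \cite[Proposition 2.3]{mry}). Our contribution is to apply this device to the pointwise product on a Steinberg algebra. We are not aware of an earlier proof of \eqref{main} along these lines.

\section{Steinberg algebras as partial skew inverse semigroup rings}\label{section2}

In this section we recall the two algebras in \eqref{main} and prove that they are graded isomorphic. Throughout, $R$ is a commutative ring with identity and $G$ is a discrete group.

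\subsection{Steinberg algebras}

For a Hausdorff space $X$, let $C_R(X)$ be the $R$-module of locally constant functions $f:X\to R$ for which $\supp(f)=\{x\mid f(x)\neq0\}$ is compact. Juxtaposition of functions always denotes the pointwise product. The product of an element of $C_R(X)$ with any locally constant function lies in $C_R(X)$. Since compact subsets of $X$ are closed, the characteristic function $1_K$ of a compact open set $K$ belongs to $C_R(X)$. For the same reason, if $V\subseteq X$ is open, then extension by zero identifies $C_R(V)$ with $\{f\in C_R(X)\mid\supp(f)\subseteq V\}$.

Let $\mg$ be a Hausdorff topological groupoid with unit space $\mg^{(0)}$, domain map $d$ and range map $r$. An \emph{open bisection} is an open subset of $\mg$ which each of $d$ and $r$ maps homeomorphically onto an open subset of $\mg^{(0)}$. We assume that $\mg$ is \emph{ample}, that is, the compact open bisections form a basis of its topology. We also assume that $\mg$ is \emph{$G$-graded}: it comes with a continuous map $c:\mg\to G$ such that $c(\alpha\beta)=c(\alpha)c(\beta)$ whenever $d(\alpha)=r(\beta)$.

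The \emph{Steinberg algebra} $A_R(\mg)$ is the module $C_R(\mg)$ with the convolution product
\[
(f*f')(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)f'(\beta).
\]
It is $G$-graded, and its component of degree $g$ is $C_R(c^{-1}(g))$.

A set $U\subseteq\mg^{(0)}$ is \emph{invariant} if $r^{-1}(U)=d^{-1}(U)$. We fix an open invariant set $U$. The open subgroupoid $\mg_U=r^{-1}(U)$ is again $G$-graded, ample and Hausdorff.

\subsection{Partial skew inverse semigroup rings}

Let $\mg^{(h)}$ be the set of compact open bisections on which $c$ is constant, the empty set included. These sets cover $\mg$, because $c$ is locally constant. They are closed under pairwise intersections, because $\mg$ is Hausdorff. Under the product and inverse of subsets they form an inverse semigroup, whose natural order is inclusion.

For $B\in\mg^{(h)}$ put $U_B=r(B)\cap U$. As $U$ is invariant, there is a homeomorphism
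\[
\pi_B:U_{B^{-1}}\longrightarrow U_B,\qquad d(\alpha)\longmapsto r(\alpha)\quad(\alpha\in B\cap\mg_U).
\]
We also write $\pi_B$ for the isomorphism $C_R(U_{B^{-1}})\to C_R(U_B)$, $a\mapsto a\circ\pi_B^{-1}$. These maps constitute the partial action $\pi$ of $\mg^{(h)}$ on $C_R(U)$.

\begin{deff}\label{defskew}
Let $\LL=\bigoplus_{B\in\mg^{(h)}}C_R(U_B)\delta_B$, where the $\delta_B$ are symbols, with multiplication
\[
(a\delta_B)(b\delta_C)=\pi_B\big(\pi_{B^{-1}}(a)b\big)\delta_{BC}.
\]
Let $\NN$ be the ideal generated by the elements $a\delta_B-a\delta_C$ with $B\subseteq C$ and $a\in C_R(U_B)$. The \emph{partial skew inverse semigroup ring} is $C_R(U)\rtimes_\pi\mg^{(h)}=\LL/\NN$.
\end{deff}

We grade $\LL$ by placing $C_R(U_B)\delta_B$ in degree $g$ when $B\subseteq c^{-1}(g)$. The generators of $\NN$ are homogeneous, so $\LL/\NN$ is $G$-graded.

It is convenient to regard the coefficient of $\delta_B$ as a function on $B$ itself. Put
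\[
I_B=C_R(B\cap\mg_U)=\{f\in A_R(\mg_U)\mid\supp(f)\subseteq B\}.
\]
Since $r:B\cap\mg_U\to U_B$ is a homeomorphism, the condition that $f=a\circ r$ on $B$ defines a linear bijection between the $f\in I_B$ and the $a\in C_R(U_B)$. For such a pair we write $[f]_B=a\delta_B$. The following lemma restates Definition \ref{defskew} in this notation.

\begin{lemma}\label{notation}
The generators of $\NN$ are the elements $[f]_B-[f]_C$ with $B\subseteq C$ and $f\in I_B$. The multiplication of $\LL$ is given by $[f]_B[f']_C=[f*f']_{BC}$.
\end{lemma}

\begin{proof}
Let $[f]_B=a\delta_B$. If $B\subseteq C$, then $a\circ r$ vanishes on $C\setminus B$, since $r$ is injective on $C$. Hence $[f]_C=a\delta_C$, which gives the first statement.

Now let $C$ be arbitrary and $[f']_C=b\delta_C$. The function $f*f'$ is supported in $BC\cap\mg_U$. Each $\gamma$ in this set is uniquely a product $\alpha\beta$ with $\alpha\in B$ and $\beta\in C$. We have $r(\gamma)=r(\alpha)$ and $\pi_B^{-1}(r(\gamma))=d(\alpha)=r(\beta)$, so
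\[
\pi_B\big(\pi_{B^{-1}}(a)b\big)(r(\gamma))=a(r(\alpha))\,b(r(\beta))=f(\alpha)f'(\beta)=(f*f')(\gamma).\qedhere
\]
\end{proof}

We can now prove the theorem of Hazrat and Li.

\begin{thm}\label{thmmain}
Let $\mg$ be a $G$-graded ample Hausdorff groupoid and $U\subseteq\mg^{(0)}$ an open invariant set. The linear map $\Phi:\LL\to A_R(\mg_U)$, $[f]_B\mapsto f$, induces an isomorphism of $G$-graded $R$-algebras
\[
C_R(U)\rtimes_\pi\mg^{(h)}\cong_{\gr}A_R(\mg_U).
\]
For $U=\mg^{(0)}$ this reads $C_R(\mg^{(0)})\rtimes_\pi\mg^{(h)}\cong_{\gr}A_R(\mg)$.
\end{thm}

\begin{proof}
The map $\Phi$ preserves degrees, and by Lemma \ref{notation} it is a homomorphism which vanishes on $\NN$. It therefore suffices to show that $\Phi$ is surjective and $\ker\Phi\subseteq\NN$.

Given $f\in A_R(\mg_U)$, cover $\supp(f)$ by $B_1,\dots,B_n\in\mg^{(h)}$. Then
\[
f(1-1_{B_1})\cdots(1-1_{B_n})=0.
\]
When the product is expanded, the first term is $f$ and every other term lies in some $I_{B_i}$. Thus $\Phi$ is surjective.

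Let $A_R(\mg_U)$ act linearly on $\LL$ by pointwise multiplication, $f'\cdot[f]_B=[f'f]_B$. Then
\begin{equation}\label{exchange}
\Phi(y)\cdot x\equiv\Phi(x)\cdot y\pmod{\NN}\qquad\text{for all }x,y\in\LL.
\end{equation}
Indeed, both sides are bilinear, and for $x=[f]_B$ and $y=[f']_C$ they are $[ff']_B$ and $[ff']_C$, each of which is congruent to $[ff']_{B\cap C}$.

Finally, let $x=\sum_{i=1}^m[f_i]_{C_i}\in\ker\Phi$. The set $K=\bigcup_i\supp(f_i)$ is compact and open in $\mg_U$, so $1_K=\Phi(y)$ for some $y\in\LL$. By \eqref{exchange},
\[
x=1_K\cdot x=\Phi(y)\cdot x\equiv\Phi(x)\cdot y=0\pmod{\NN}.\qedhere
\]
\end{proof}

\begin{rmk}
For $D\in\mg^{(h)}$ with $D\subseteq\mg_U$ we have $\Phi(1_{r(D)}\delta_D)=1_D$. Our isomorphism is therefore the inverse of the one constructed in \cite{hl}. To define a map in that direction, one has to show that its value does not depend on how a function is decomposed, and this is what the universal property supplies. In the proof above, both $\Phi$ and the action are defined on a direct sum, so no such question arises. Nor is the element $x$ rewritten over disjoint bisections or shortened by induction on the number of its terms: any preimage $y$ of $1_K$ will do.
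\end{rmk}

\section{Application to partial skew group rings}\label{section3}

In this section we recover the main application of the theorem in \cite{hl}. Let $X$ be a totally disconnected locally compact Hausdorff space, and let $\phi$ be a partial action of $G$ by homeomorphisms $\phi_g:X_{g^{-1}}\to X_g$ between open subsets of $X$. The subspace $\mg_X=\{(g,x)\mid x\in X_g\}$ of $G\times X$ is a $G$-graded ample Hausdorff groupoid with unit space $X$, where
\[
r(g,x)=x,\quad d(g,x)=\phi_{g^{-1}}(x),\quad (g,x)(k,\phi_{g^{-1}}(x))=(gk,x),\quad c(g,x)=g.
\]
For an open invariant set $U\subseteq X$, put $U_g=U\cap X_g$ and $\mg_U=r^{-1}(U)\subseteq\mg_X$. The \emph{partial skew group ring} $C_R(U)\rtimes_\phi G$ is the $G$-graded algebra $\bigoplus_{g\in G}C_R(U_g)\delta_g$ with
\[
(a\delta_g)(b\delta_k)=\phi_g\big(\phi_{g^{-1}}(a)b\big)\delta_{gk},
\]
where $\phi_g$ acts on functions by composition with $\phi_{g^{-1}}$.

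The next result is contained in \cite[Proposition 3.7]{hl} when $U$ and the $X_g$ are clopen; see \cite{cb} for open domains in the ungraded setting. The map $\rho$ in the proof is that of \cite[Theorem 3.2]{bg}.

\begin{cor}
For every open invariant set $U\subseteq X$ we have
\[
C_R(U)\rtimes_\pi\mg_X^{(h)}\cong_{\gr}A_R(\mg_U)\cong_{\gr}C_R(U)\rtimes_\phi G.
\]
\end{cor}

\begin{proof}
Theorem \ref{thmmain} gives the first isomorphism. The open sets $\{g\}\times U_g$ partition $\mg_U$, so the formula $\rho(\sum_ka_k\delta_k)(g,x)=a_g(x)$ defines a degree-preserving linear bijection $\rho:C_R(U)\rtimes_\phi G\to A_R(\mg_U)$. The functions $\rho(a\delta_g)*\rho(b\delta_k)$ and $\rho\big((a\delta_g)(b\delta_k)\big)$ are both supported in $\{gk\}\times U_{gk}$. At $(gk,x)$ both equal $a(x)b(\phi_{g^{-1}}(x))$ if $x\in U_g$, and both vanish otherwise. Hence $\rho$ is multiplicative.
\end{proof}

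\end{document}
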